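\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title[Higher pages of filtered lattice homology]{The higher pages of the filtered lattice homology\\ of curve singularities}
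\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(C,o)$ be a reduced complex curve singularity of multiplicity $m$. N\'emethi constructed spectral sequences converging to its lattice homology $\bH_*(C,o)$. He showed that their first pages are sums of local terms, whose ranks are equivalent to the motivic Poincar\'e series.

We treat the remaining pages. For every $m$ we determine the largest index at which the spectral sequences can degenerate. It depends neither on the embedding dimension nor on the delta invariant, and for even $m$ it equals $2\lfloor (m-2)^2/16\rfloor+2$. For every $m$ the maximum is attained by a plane curve with two branches. This answers N\'emethi's question whether a plane curve can fail to degenerate at the second page.

We also show that the Poincar\'e series of all the pages are rational, and that $\bH_*(C,o)$ is itself a direct sum of local terms, indexed by the local minima of the weight function.
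\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a reduced complex analytic curve germ $(C,o)$ with $r$ branches, multiplicity $m\geq 2$, delta invariant $\delta$, semigroup of values $\cS\subset \Z^r$ and conductor $c\in\Z^r$. The valuations of the branches define a Hilbert function $\hh$ on $\Z^r$ and a weight function $w(l)=2\hh(l)-|l|$, where $|l|=\sum_il_i$. Let $S_n$ be the union of those lattice cubes of $\frX=(\R_{\geq0})^r$ whose vertices all have weight at most $n$. The {\it lattice homology} $\bH_*(C,o)=\oplus_nH_*(S_n,\Z)$ is the homological form of the invariant of \'Agoston and N\'emethi \cite{AN}. It is a $\Z[U]$--module, with $U$ induced by the inclusions $S_n\subset S_{n+1}$.

In \cite{N} N\'emethi filtered $S_n$ by its intersections with the spaces $\frX_{-d}$, formed by the cubes whose vertices satisfy $|l|\geq d$. This {\it level filtration} gives spectral sequences
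$$(E^1_{-d,q})_n=H_{-d+q}(S_n\cap\frX_{-d},\,S_n\cap\frX_{-d-1})\ \Longrightarrow\ H_{-d+q}(S_n),$$
with differentials $d^k$ and Poincar\'e series
$$PE_k(T,Q,h)=\sum_{d,q,n}{\rm rank}\,(E^k_{-d,q})_n\cdot T^dQ^nh^{-d+q}\qquad(1\leq k\leq\infty).$$
His main theorem \cite[Theorem 1.3.1 and \S6.1]{N} describes the first page. This page is a direct sum of local terms indexed by $\cS$, and their ranks are equivalent to the motivic Poincar\'e series $\sum_{l,i}\mathfrak p_{l,i}\,q^{\hh(l)+i}\,{\bf t}^l$ of \cite{CDG}. In particular,
\begin{equation}\label{eq:mot}
PE_1(T,Q,h)=\sum_{l,i}\mathfrak p_{l,i}\,T^{|l|}Q^{w(l)}(-Qh)^i,
\end{equation}
a rational function with denominator $(1-TQ)^r$. For a plane curve the local terms are the Heegaard Floer link homology groups of its link \cite{GN,N}.

Much less is known about the later pages. Let $k_{(C,o)}$ be the least $k$ such that $(E^k)_n=(E^\infty)_n$ for all $n$. In \cite[\S6.3]{N} one finds a non-planar germ of multiplicity six with $k_{(C,o)}\geq4$, followed by two questions: can a plane curve have $k_{(C,o)}>2$, and what is the algebraic meaning of $k_{(C,o)}$? Since then Kubasch, N\'emethi and Schefler proved that $S_n$ is contractible for $n>0$ \cite{KNS}, Hof and N\'emethi used $\bH_*$ and the first page to detect the Cohen--Macaulay type \cite{HN}, and N\'emethi and Schefler extended $\bH_*$ to integrally closed submodules \cite{NS}. To our knowledge, no bound for $k_{(C,o)}$ in terms of the multiplicity was known, and the first question was open.

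\subsection{}
Our main result is the optimal bound in every multiplicity. Set
\begin{equation}\label{eq:J}
J(m):=\Big\lfloor\frac{(\lfloor m/2\rfloor-1)^2}{4}\Big\rfloor+\varepsilon(m),\qquad
\varepsilon(m):=\begin{cases}1&\text{if $m=9$, or $m\geq13$ is odd,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
(a) Let $(C,o)$ be a reduced curve singularity of multiplicity $m\geq 2$. Then, for every $n$, the differential $d^k$ vanishes if $k$ is even or if $k>2J(m)+1$. Hence $k_{(C,o)}$ is either $1$ or even, and
$$k_{(C,o)}\leq 2J(m)+2.$$

(b) For every $m\geq2$ there is a plane curve singularity with two branches and multiplicity $m$ such that $k_{(C,o)}=2J(m)+2$.
\end{theorem}

The first values are as follows.
$$\begin{array}{c|ccccccccc}
m&2,3,4,5&6,7&8&9&10,11&12&13&14&15\\ \hline
\max k_{(C,o)}&2&4&6&8&10&14&16&20&22
\end{array}$$
Thus plane curves with $k_{(C,o)}>2$ exist precisely in multiplicities $m\geq6$, and the spectral sequence from link Floer homology to lattice homology has arbitrarily long nonzero differentials. The example of \cite{N} mentioned above has $k_{(C,o)}=4$. As for the second question, the theorem shows that a long differential forces a large multiplicity. We do not give a formula for $k_{(C,o)}$ of an individual germ.

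\subsection{}
The rationality of $PE_1$ extends to all pages, and the passage from the motivic series (\ref{eq:mot}) to the graded lattice homology takes the following form.

\begin{theorem}\label{th:series}
There are series $\Gamma_0,\ldots,\Gamma_{J(m)}$ in $T,Q,h$ with nonnegative coefficients such that for every $k\geq1$
$$PE_k=PE_\infty+\sum_{(k-1)/2\,\leq\, j\,\leq\, J(m)}(h+T^{2j+1})\,\Gamma_j.$$
The series $\Gamma_j$ with $j\geq1$ belong to $\Z[T,Q^{\pm1},h]$, and for $2\leq k\leq\infty$ so does
$$PE_k-\frac{T^{|c|}Q^{|c|-2\delta}}{1-TQ}.$$
\end{theorem}

\subsection{}\label{ss:introsplit}
The decomposition of the first page into local terms has a counterpart for the limit. Let $\mm=(m_1,\ldots,m_r)$ be the vector of multiplicities of the branches, so that $|\mm|=m$. Order the lattice points by declaring $p'\prec p$ if $(w(p'),-p'_1,\ldots,-p'_r)$ is lexicographically smaller than $(w(p),-p_1,\ldots,-p_r)$. For $p\in(\Z_{\geq0})^r$ set
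$$B_p:=\{x\in\R^r:\ p\leq x\leq p+\mm\},\qquad A_p:=B_p\cap\bigcup_{p'\geq 0,\ p'\prec p}B_{p'}.$$
We call $p$ a {\it local minimum} if $w(p\pm E_i)>w(p)$ for all the basis vectors $E_i$. The local minima form a finite subset of $\cS$. Their importance was recognized in \cite{KNS}.

\begin{theorem}\label{th:split}
There are isomorphisms, compatible with the $U$--action,
$$H_b(S_n)\ \simeq\bigoplus_{p\ {\rm local\ minimum}}H_b(S_n\cap B_p,\,S_n\cap A_p).$$
\end{theorem}

The summand of $p$ depends only on the weights of the points between $p-\mm$ and $p+\mm$. A chain level form of this theorem is the main tool in the proof of Theorem \ref{th:main}. Given a boundary of high level, we first fill it by a chain of high level which may leave $S_n$. We then show that the components of this chain in the boxes $B_p$ of low level do lie in $S_n$, and we replace the other components.

\subsection{}
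Section \ref{s:filt} fixes the notation and replaces the level filtration by a more convenient one. Section \ref{s:convex} establishes a convexity property of $\hh$, from which Section \ref{s:split} derives Theorem \ref{th:split}. The auxiliary filling is constructed in Section \ref{s:chains}. Section \ref{s:deg} contains the estimates and the proofs of Theorems \ref{th:main}(a) and \ref{th:series}. The extremal plane curves appear in Section \ref{s:plane}.

\section{The weight function and the two filtrations}\label{s:filt}

\subsection{Notation and known facts}
Let $\cO$ be the local algebra of $(C,o)$, and let $\vv=(\vv_1,\ldots,\vv_r)$ be the valuations of the branches. For $l\in\Z^r$ put
$$\cF(l)=\{f\in\cO:\vv(f)\geq l\},\qquad \hh(l)=\dim\cO/\cF(l),\qquad\hb(l)=|l|-\hh(l).$$
Along each step from $l$ to $l+E_i$ one of $\hh,\hb$ increases by one and the other is constant. We have
\begin{equation}\label{eq:level}
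w=\hh-\hb,\qquad |l|=w(l)+2\hb(l).
\end{equation}
The coordinatewise minimum and maximum are denoted by $\wedge$ and $\vee$, and $x<y$ means $x\leq y$, $x\neq y$. Note that $\hh(l)=\hh(l\vee0)$. For $l\geq0$ the number $\hb(l)$ is the codimension of $\cO+\{\vv\geq l\}$ in the normalization of $\cO$. Therefore
\begin{equation}\label{eq:cond}
0\leq\hb(l)=\hb(l\wedge c)\leq\hb(c)=\delta\qquad(l\geq0).
\end{equation}
In particular each $S_n$ is a finite complex.

For lattice points $u\leq v$ we write $[u,v]$ for the rectangle $\{x\in\R^r:u\leq x\leq v\}$. The rectangle {\it spanned} by $x$ and $y$ is $[x\wedge y,x\vee y]$. A {\it cube} is a rectangle with $v-u\in\{0,1\}^r$, and its weight is the maximal weight of its vertices. Cubical chain complexes are denoted by $\cC_*$, and all coefficients are integers. We need two known facts. The first one (\cite{AN}, see also \cite[\S6.1]{N}) is that
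\begin{equation}\label{eq:cube}
w(\square)=\hh(v)-\hb(u)\qquad\text{for every cube }\square=[u,v]\subset\frX.
\end{equation}
For the second one, call {\it local complex at $l$} the subquotient of $\cC_*(S_n)$ spanned by the cubes of $S_n$ with lowest vertex $l$. The page $(E^1)_n$ is the sum of the homologies of the local complexes.

\begin{theorem}[{\cite[\S6.1]{N}, based on \cite{GN}}]\label{th:pure}
The homology of the local complex at $l$ is concentrated in degree $n-w(l)$.
\end{theorem}

\subsection{The filtration by $\hb$}
Fix $n$. For $d,e\in\Z$ let $F_d$, respectively $G_e$, be the union of the cubes $[u,v]$ of $S_n$ with $|u|\geq d$, respectively $\hb(u)\geq e$. Thus $\{F_d\}$ is the level filtration.

We say that a finite decreasing filtration $\{Y_i\}$ of $S_n$ has {\it delay at most $L$} if, for every $i$, each chain of $Y_i$ which bounds in $S_n$ also bounds in $Y_{i-L}$. This holds if and only if its spectral sequence has $d^k=0$ for all $k>L$. Indeed, both conditions say that a chain of $Y_i$ with boundary in $Y_{i+L+1}$ is congruent to a cycle modulo $\cC_*(Y_{i+1})$. The next comparison is a version of Deligne's d\'ecalage \cite{D}.

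\begin{proposition}\label{prop:dec}
(a) In the level spectral sequence $d^k=0$ for even $k$.

(b) If $\{G_e\}$ has delay at most $L$, then $\{F_d\}$ has delay at most $2L+1$.
\end{proposition}

\begin{proof}
(a) By Theorem \ref{th:pure} and (\ref{eq:level}), a nonzero entry of level $d$ and homological degree $b$ has $d+b\equiv n \pmod 2$. The differential $d^k$ changes $d+b$ by $k-1$.

(b) We use the following consequence of Theorem \ref{th:pure}: a complex filtered by local complexes at points with $w(l)\neq n-b$ has no homology in degree $b$.

Let $z\in\cC_b(F_d)$ bound in $S_n$, and set $e=\lceil(d-n+b)/2\rceil$. A point with $w(l)=n-b$ and $|l|\geq d$ has $\hb(l)\geq e$. Hence $H_b(F_d,F_d\cap G_e)=0$, and after adding a boundary of $F_d$ we may assume that $z$ lies in $F_d\cap G_e$. Then $z=\partial\gamma$ with $\gamma$ in $G_{e-L}$. A point with $w(l)=n-b-1$ and $\hb(l)\geq e-L$ has $|l|\geq d-2L-1$. Hence $H_{b+1}(G_{e-L},G_{e-L}\cap F_{d-2L-1})=0$. The chain $\gamma$ is a relative cycle of this pair, so it differs by a boundary from a chain of $F_{d-2L-1}$.
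\end{proof}

\section{Convexity along the multiplicity vector}\label{s:convex}

\subsection{The exchange inequality}

\begin{definition}
A function $\psi$ from $\Z^r$ to a totally ordered abelian group is {\it $\mm$--convex} if for all $x,y\in\Z^r$ and $s\in\{0,\mm\}$
\begin{equation}\label{eq:ex}
\psi(x)+\psi(y)\geq\psi\big(x\wedge(y+s)\big)+\psi\big((x-s)\vee y\big).
\end{equation}
\end{definition}

For $s=0$ this is the matroid rank inequality used in \cite{AN,KNS}. For $\mm=(1,\ldots,1)$ it is the translation submodularity of discrete convex analysis \cite{M}. The two points on the right have sum $x+y$, so adding an affine function preserves $\mm$--convexity. So does the substitution $l\mapsto-l$.

\begin{lemma}
The functions $\hh$, $-\hb$ and $w$ are $\mm$--convex.
\end{lemma}

\begin{proof}
It is enough to treat $\hh$. Choose $\theta\in\cO$ with $\vv(\theta)=s$, namely $1$ or a generic linear form. The maps $g\mapsto(\theta g,g)$ and $(f,g)\mapsto f-\theta g$ form an exact sequence $0\to\cO\to\cO^2\to\cO\to0$. The codimension of $\cF(x)\oplus\cF(y)$ in $\cO^2$ is the sum of the codimensions of its preimage and of its image. The preimage is $\cF((x-s)\vee y)$, and the image is contained in $\cF(x\wedge(y+s))$.
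\end{proof}

Consequently $\varphi(l):=(w(l),-l_1,\ldots,-l_r)$, with values in the lexicographically ordered group $\Z^{r+1}$, is injective and $\mm$--convex. It defines the order $\prec$ of \ref{ss:introsplit}. For $y>p$ one has $\varphi(y)>\varphi(p)$ if and only if $w(y)>w(p)$.

\subsection{Descents}
Let $\psi$ be injective and $\mm$--convex. A {\it descent} of a lattice point $p$ is a lattice point $y\neq p$ of $[p,p+\mm]\cup[p-\mm,p]$ which minimizes $\psi$ on the rectangle spanned by $p$ and $y$. Unless stated otherwise, descents refer to $\psi=\varphi$. The next lemma is the analogue of the local optimality criterion for ${\rm L}^\natural$--convex functions \cite{M}.

\begin{lemma}\label{lem:descent}
If $\psi(x)<\psi(p)$, then the rectangle spanned by $p$ and $x$ contains a descent of $p$.
\end{lemma}

\begin{proof}
In this rectangle choose $y$ with $\psi(y)<\psi(p)$ and with $\sum_i|y_i-p_i|$ minimal. It minimizes $\psi$ on the rectangle spanned by $p$ and $y$. If $y$ were not comparable with $p$, then by (\ref{eq:ex}) one of $y\wedge p$, $y\vee p$ would be a closer choice. By symmetry assume $y>p$. If $y\not\leq p+\mm$, then by (\ref{eq:ex}) one of $y\wedge(p+\mm)$, $(y-\mm)\vee p$ would be a closer choice.
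\end{proof}

\subsection{Stable points}
A lattice point $l$ is {\it stable} if $w(y)>w(l)$ for all $y>l$. By (\ref{eq:cond}) every $l\geq c$ is stable. For $l\geq0$ let $l^*$ be the point where $\varphi$ attains its minimum on $\{y\geq l\}$. It is stable, and it satisfies $w(l^*)\leq w(l)$ and $\hb(l^*)\geq\hb(l)$.

\begin{lemma}\label{lem:stable}
The point $l^*$ is the smallest stable point $\geq l$. If $x\leq y\leq x+\mm$, then $x^*\leq y^*\leq x^*+\mm$.
\end{lemma}

\begin{proof}
Let $p\geq l$ be stable. Then $\varphi(l^*\vee p)\geq\varphi(p)$, so (\ref{eq:ex}) gives $\varphi(l^*\wedge p)\leq\varphi(l^*)$. Hence $l^*\leq p$. Moreover $p+\mm$ is stable too, since for $y>p+\mm$ the inequality (\ref{eq:ex}) gives $w(y)-w(p+\mm)\geq w(y-\mm)-w(p)>0$. The second assertion follows from these two facts.
\end{proof}

\section{The splitting of the lattice homology}\label{s:split}

\subsection{The splitting of the chain complex}
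In this section $p$ runs over $(\Z_{\geq0})^r$. Any descent $y$ of $p$ is $\geq0$, since otherwise $y\vee0\in[y,p]$ would have smaller weight. A cube $[u,v]$ lies in $B_p$ if and only if $p\in[v-\mm,u]$. Hence, by Lemma \ref{lem:descent},
\begin{equation}\label{eq:A}
A_p=\bigcup_{y\text{ descent of }p}B_p\cap B_y.
\end{equation}
Let $\pi_p(x)=(x\vee p)\wedge(p+\mm)$ be the retraction of $\R^r$ onto $B_p$. It is cellular. The induced chain map, denoted by the same symbol, sends a cube to its image if the dimension is preserved, and to zero otherwise. Let $\bar\pi_p:\cC_*(\frX)\to\cC_*(B_p,A_p)$ be its composite with the quotient map.

\begin{proposition}\label{prop:split}
There are chain maps $\iota_p:\cC_*(B_p,A_p)\to\cC_*(B_p)$ with the following properties.

(a) For every $n$ their sum restricts to an isomorphism $\bigoplus_p\cC_*(S_n\cap B_p,S_n\cap A_p)\to\cC_*(S_n)$.

(b) Every $\gamma\in\cC_*(\frX)$ satisfies $\gamma=\sum_p\iota_p\bar\pi_p\gamma$, and only finitely many terms are nonzero.
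\end{proposition}

\begin{proof}
Let $y$ be a descent of $p$. On $B_p$ the map $\pi_y$ is a retraction onto $B_p\cap B_y$. We claim that it does not increase the weight of any lattice point $x\in B_p$. If $y>p$, then $\pi_y(x)=x\vee y$. As $x\wedge y\in[p,y]$, we have $w(x\wedge y)\geq w(y)$, and (\ref{eq:ex}) with $s=0$ gives the claim. If $y<p$, then $\pi_y(x)=x\wedge(y+\mm)$ and $(x-\mm)\vee y\in[y,p]$, and we use (\ref{eq:ex}) with $s=\mm$.

These retractions of $B_p$ commute. This is clear for two descents on the same side of $p$. For descents $y'<p<y$ it suffices to show that $y\leq y'+\mm$. In the inequality
$$\varphi(y)+\varphi(y')\geq\varphi(y\wedge(y'+\mm))+\varphi((y-\mm)\vee y')$$
the points on the right lie in $[p,y]$ and $[y',p]$. On these rectangles $y$ and $y'$ are the unique minimizers, so $y\wedge(y'+\mm)=y$.

Consider the endomorphism $\prod_y(1-\pi_y)$ of $\cC_*(B_p)$, the product being taken over the descents of $p$. By (\ref{eq:A}) it kills $\cC_*(A_p)$, so it induces a chain map $\iota_p$. Each cube $\square$ of $\frX$ lies in $B_p$ but not in $A_p$ for exactly one $p$. For this $p$ the chain $\iota_p(\square)-\square$ is a combination of cubes of $A_p$ of weight at most $w(\square)$. These cubes belong to indices $p'\prec p$, and $p$ has only finitely many predecessors. Thus $\sum_p\iota_p$ is unitriangular, which proves (a).

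By (a), assertion (b) follows once we know that $\bar\pi_{p'}\iota_p$ is the identity for $p'=p$ and zero otherwise. The first case is clear. If $p'\prec p$, choose a descent $y$ of $p$ in the rectangle spanned by $p$ and $p'$. Each $y_i$ lies between $p_i$ and $p'_i$, so $\pi_{p'}\pi_y=\pi_{p'}$ on $B_p$. Hence $\pi_{p'}\iota_p=0$. If $p\prec p'$, choose a descent $y$ of $p'$ in the same rectangle. One checks coordinatewise that $\pi_{p'}(B_p)\subset B_{p'}\cap B_y$, and this set is contained in $A_{p'}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:split}}
It remains to show that $\cC_*(S_n\cap B_p,S_n\cap A_p)$ is acyclic if $p$ is not a local minimum.

Suppose that $w(p+E_i)<w(p)$. Then $B_p\cap B_{p+E_i}\subset A_p$. So a cube of $B_p$ not in $A_p$ is either a cube $\square$ of the facet $x_i=p_i$, or a prism $\square'=\square+[0,E_i]$ over such a cube. By (\ref{eq:ex}) with $x=p+E_i$,
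$$w(y+E_i)<w(y)\quad\text{whenever } s\in\{0,\mm\},\ y\geq p-s,\ y_i=p_i-s_i.$$
The case $s=0$ shows that $w(\square')=w(\square)$. Next assume that $\square\subset B_y$ with $y\prec p$. Then either $\square'\subset B_y$ or $y_i=p_i-m_i$. In the latter case $\square'\subset B_{y+E_i}$, and $y+E_i\prec y$ by the case $s=\mm$. Hence $\square$ is a generator of the relative complex if and only if $\square'$ is. The complex is therefore the cone of an isomorphism.

If $w(p-E_i)<w(p)$, we argue in the same way with the facet $x_i=p_i+m_i$ and the prisms $\square+[-E_i,0]$. Here (\ref{eq:ex}), with $y=p-E_i$ and $s=\mm$, gives $w(x-E_i)<w(x)$ for all $x\leq p+\mm$ with $x_i=p_i+m_i$. This covers both steps. \qed

\section{The complex of short chains}\label{s:chains}

\subsection{Definition and links}
Fix integers $n,e$ and a rectangle $R=[0,c']$ with $c'\geq c$ which contains $S_n$. Let
$$V=\{l\in R\cap\Z^r:\ w(l)\leq n-1,\ \hb(l)\geq e\}$$
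be the vertex set of $S_{n-1}\cap G_e$. We assume that $V\neq\emptyset$. In this section we construct an explicit cubical complex in which the reduced cycles of $S_{n-1}\cap G_e$ bound.

Let $\cN$ be the simplicial complex whose simplices are the chains $x_0<\cdots<x_k$ of lattice points of $R$ with $x_k\leq x_0+\mm$. Write $\cN(W)$ for the full subcomplex on a vertex set $W$. This is a variant of Bestvina's complex for Garside groups, and we study it by the method of descending links, cf. \cite{BB,CMW}.

\begin{lemma}\label{lem:link}
Let $\psi$ be injective and $\mm$--convex. Let $W$ be a set of vertices of $\cN$, let $x\notin W$ be a vertex, and let $y\in W$ be a $\psi$--descent of $x$ with $y>x$. Assume that $W$ contains, along with any $l$, all the vertices $l'\geq l$ with $\psi(l')\leq\psi(l)$. Then $\cN(W)\hookrightarrow\cN(W\cup\{x\})$ is a homotopy equivalence. The same holds if $y>x$ and $l'\geq l$ are replaced by $y<x$ and $l'\leq l$.
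\end{lemma}

\begin{proof}
The two versions are exchanged by $l\mapsto -l$, so we treat the first. We show that the link of $x$ is contractible. Its vertex set is the disjoint union of $W^+=W\cap[x,x+\mm]$ and $W^-=W\cap[x-\mm,x]$. Keep the usual order on each part, and for $l\in W^+$, $l'\in W^-$ declare $l\lhd l'$ if $l\leq l'+\mm$. This defines a partial order, whose order complex is the link.

Set $\alpha(l)=l\vee y$ on $W^+$ and $\alpha(l)=l\vee(y-\mm)$ on $W^-$. The points $l\wedge y$, respectively $y\wedge(l+\mm)$, lie in $[x,y]$, where $y$ minimizes $\psi$. So (\ref{eq:ex}) gives $\psi(\alpha(l))\leq\psi(l)$, and $\alpha$ maps each $W^\pm$ to itself. It is order preserving, and $l\unlhd\alpha(l)\unrhd y$ for all $l$. Pointwise comparable maps of posets are homotopic \cite[\S1]{Q}. Hence the identity of the link is homotopic to a constant map.
\end{proof}

\begin{lemma}\label{lem:Vst}
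Let $V^{st}$ be the set of stable points of $V$. Then $\cN(V^{st})\hookrightarrow\cN(V)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Add the points $x\in V\setminus V^{st}$ in the order $\prec$. When $x$ is added, the vertex set already present is $W=V^{st}\cup\{l\in V:l\prec x\}$. By Lemmas \ref{lem:descent} and \ref{lem:stable}, $x$ has a descent $y\in[x,x^*]\subset R$, and $y\in W$. If $l\in W$, and $l'>l$ is a vertex with $l'\prec l$, then $l'\in V$ and $l$ is not stable. Thus $l'\prec l\prec x$ and $l'\in W$. So Lemma \ref{lem:link} applies with $\psi=\varphi$.
\end{proof}

\subsection{Averages}
Through barycentric coordinates, a point $\lambda\in\cN$ is a probability measure supported on a chain. Define
$$\cP=\Big\{\lambda\in\cN:\ \int w\,d\lambda\leq n-1,\ \ \int\hb\,d\lambda\geq e\Big\},$$
and let $\cP^{st}\subset\cP$ consist of the measures supported on stable points.

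\begin{lemma}\label{lem:P}
The inclusion $\cN(V^{st})\hookrightarrow\cP^{st}$ is zero on reduced homology.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stable} the map $l\mapsto l^*$ defines a simplicial map of $\cN$ to itself. It sends $\cP$ to $\cP^{st}$ and fixes $\cN(V^{st})$. So it is enough to prove that $\cP$ is acyclic.

For $t\in[0,1]$ the function $\psi_t=(1-t)(w-n+1)+t(e-\hb)$ is $\mm$--convex. The space $\cP_t=\{\lambda\in\cN:\int\psi_t\,d\lambda\leq0\}$ deformation retracts onto the full subcomplex on $\{\psi_t\leq0\}$, by scaling down the mass of the other vertices. This subcomplex contains $V$, so it is not empty. Build it by adding its vertices in increasing order of $\psi=(\psi_t,l_1,\ldots,l_r)$, ordered lexicographically. Lemmas \ref{lem:descent} and \ref{lem:link} apply at each step after the first. Hence $\cP_t$ is contractible.

The compact semialgebraic set $\{(\lambda,t):\lambda\in\cP_t\}$ projects onto $[0,1]$ with contractible fibers. It also projects onto $\cP_0\cup\cP_1$, with closed intervals as fibers. By the Vietoris--Begle theorem both projections are homology isomorphisms, so $\cP_0\cup\cP_1$ is acyclic. By the Mayer--Vietoris sequence, so is $\cP=\cP_0\cap\cP_1$.
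\end{proof}

\subsection{Return to cubes}\label{ss:K}
For $\lambda\in\cN$ let $X_\lambda:(0,1)\to\Z^r$ be the nondecreasing step function which takes each value $l$ on an interval of length $\lambda(l)$. Fix
$$\kappa=1/m^2\quad\text{if } m\neq5,7,\qquad\qquad\kappa=3/5\quad\text{if }m=5,7.$$
Let $\cK$ be the union of the following rectangles $[u,v]$.

{\it First kind:} $u,v\in V$ and $u\leq v\leq u+\mm$.

{\it Second kind:} $u$ and $v$ are the left and right limits of $X_\lambda$ at $\kappa$, for some $\lambda\in\cP^{st}$.

\noindent The cubes of $S_{n-1}\cap G_e$ are rectangles of the first kind.

\begin{proposition}\label{prop:K}
The inclusion $S_{n-1}\cap G_e\hookrightarrow\cK$ is zero on reduced homology.
\end{proposition}

\begin{proof}
For small $\eta>0$ consider the continuous map
$$\rho:\cN\to R,\qquad\rho(\lambda)=\frac1{2\eta}\int_{\kappa-\eta}^{\kappa+\eta}X_\lambda(t)\,dt.$$
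The point $\rho(\lambda)$ lies between the smallest and the largest point of the support of $\lambda$. Hence $\rho(\cN(V))\subset\cK$. If $\lambda\in\cP^{st}$ defines the rectangle $[u,v]$, then $\lambda\{l\geq u\}>1-\kappa$ and $\lambda\{l\leq v\}>\kappa$. These inequalities are strict, so there is a neighborhood of $\lambda$ which $\rho$ maps into $[u,v]$ for all sufficiently small $\eta$. By compactness we can fix $\eta$ with $\rho(\cP^{st})\subset\cK$.

Triangulate each cube of $S_{n-1}\cap G_e$ by the chains of its vertices. This embeds $S_{n-1}\cap G_e$ in $\cN(V)$. The restriction of $\rho$ maps each cube to itself, so it is homotopic to the inclusion into $\cK$. By Lemmas \ref{lem:Vst} and \ref{lem:P}, the map $\rho:\cN(V)\to\cK$ is zero on reduced homology.
\end{proof}

\section{The degeneration of the spectral sequence}\label{s:deg}

\subsection{The number $J(m)$}
Write $J=J(m)$ and $D=\lfloor(m-1)/2\rfloor$. Formula (\ref{eq:J}) is the solution of the following extremal problem.

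\begin{lemma}\label{lem:J}
Let $a,f,g\geq0$ be integers with $2a+1+f+g\leq m$.

(a) $\min\{a(f-1),\ a(g-1)+g\}\leq J$.

(b) If $f>g$, then $a(g-1)+g\leq J+1$.

(c) If $m\geq6$, equality holds in (a) for some triple with $a\geq1$, $f>g\geq1$ and $2a+1+f+g=m$.

(d) $D\leq J+1$ for $m\neq5,7$, and $(1-\kappa)D<J+1$ for all $m$.
\end{lemma}

\begin{proof}
Put $M=\lfloor m/2\rfloor-1$ and $J_0=\lfloor M^2/4\rfloor$. If $f\leq g+1$, then $a+f-1\leq M$, so $a(f-1)\leq J_0$. If $f>g$, then $a+g\leq M$, so
$$a(g-1)+g=(a+1)(g-1)+1\leq J_0+1.$$
This proves (b), and it shows that the minimum in (a) is at most $J_0+1$.

Suppose that the minimum equals $J_0+1$. Then $f\geq g+2$, $a\geq1$ and $(a+1)(g-1)=J_0$. So $g\geq1$ and $M\geq2$, and the last equation forces $a+g=M$ and $|g-a-2|\leq1$. Hence $m=2M+3$ and $f=g+2$. The inequality $a(f-1)\geq a(g-1)+g$ now reads $g\leq2a$. For $m=7$ and $m=11$ the only candidates are $(a,g)=(0,2)$ and $(1,3)$, and both violate it. Thus $\varepsilon(m)=1$, which proves (a).

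For (c) take $a+g=M$. If $m$ is even, let $f=g+1$ and $g-a\in\{0,1\}$. If $m=7,11$, let $f=g+2$ and $g=a$. For the other odd $m$, let $f=g+2$ and $g-a\in\{1,2\}$. Finally, $D\leq M+1\leq J_0+1$ when $M\geq4$, and for $m\leq9$ assertion (d) is checked directly.
\end{proof}

\subsection{The projection of a rectangle}
Fix a lattice point $p\geq0$. In this subsection and the next we write $\pi=\pi_p$, $w_p=w-w(p)$ and $\hb_p=\hb-\hb(p)$. By (\ref{eq:level}), $|l-p|=w_p(l)+2\hb_p(l)$.

\begin{lemma}\label{lem:layers}
Let $u\leq v\leq u+\mm$, and assume that $\pi([u,v])\not\subset A_p$.

(a) $w_p(y)\geq1$ for all lattice points $p<y\leq\pi u$.

(b) $w(l\vee p)\leq w(l)$ for all lattice points $l\in[u,v]$.

(c) There is a nondecreasing function $\nu\geq0$ on the lattice points of $[u,v]$ such that
$$w(l)\geq w(\pi l)+\nu(l),\qquad\hb_p(l)\leq\hb_p(\pi l)+\hb_p(\pi u)\,\nu(l).$$
\end{lemma}

\begin{proof}
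We claim that $p$ minimizes $\varphi$ on $[(v-\mm)\wedge p,\,u\vee p]$. Otherwise this rectangle contains a descent $y$ of $p$. If $y>p$ then $y\leq\pi u$, and if $y<p$ then $\pi v\leq y+\mm$. In both cases $\pi([u,v])\subset B_p\cap B_y\subset A_p$, a contradiction. The claim implies (a). It also gives $w(l\wedge p)\geq w(p)$, whence (b) by (\ref{eq:ex}).

Apply (\ref{eq:ex}) with $x=(l-t\mm)\vee p$, $y=p$ and $s=\mm$, for $t=0,1,2,\ldots$, and add the results. We obtain
$$w_p(l\vee p)\geq\sum_{t\geq0}w_p(\pi(l-t\mm)),\qquad\hb_p(l\vee p)\leq\sum_{t\geq0}\hb_p(\pi(l-t\mm)).$$
For $t\geq1$ we have $l-t\mm\leq u$, so $\pi(l-t\mm)\in[p,\pi u]$. Let $\nu(l)$ be the number of those $t\geq1$ for which this point differs from $p$. Then (c) follows from (a), (b) and the monotonicity of $\hb$.
\end{proof}

\subsection{The main estimate}
Let $n$, $e$ and $\cK$ be as in Section \ref{s:chains}.

\begin{proposition}\label{prop:est}
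(a) Every lattice point of $\cK$ satisfies $\hb\geq e-J$.

(b) Let $\square$ be a cube of $\cK$. If the cube $\pi_p(\square)$ is contained neither in $A_p$ nor in $S_n$, then $\hb(p)\geq e-J$.
\end{proposition}

\begin{proof}
(a) Only a rectangle $[u,v]$ of the second kind needs an argument. The points $l>u$ in the support of $\lambda$ have total mass at most $1-\kappa$. They satisfy $|l-u|\leq m$ and $w(l)>w(u)$, hence $\hb(l)\leq\hb(u)+D$. Thus $e-\hb(u)\leq(1-\kappa)D<J+1$.

(b) Put $j=e-\hb(p)$. We have to show that $j\leq J$. Let $\square\subset[x^-,x^+]$ for some lattice points $x^\pm$, and define
\begin{equation}\label{eq:afg}
a=\hb_p(\pi x^-),\qquad f=\hh(\pi x^+)-\hh(\pi x^-),\qquad g=\hb(\pi x^+)-\hb(\pi x^-).
\end{equation}
Since $n+1\leq w(\pi\square)\leq\hh(\pi x^+)-\hb(\pi x^-)$, we get
\begin{equation}\label{eq:barrier}
n+1\leq w(\pi x^-)+f=w(\pi x^+)+g.
\end{equation}
Moreover $w_p(\pi x^-)+2a+f+g=|\pi x^+-p|\leq m$. Hence
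\begin{equation}\label{eq:size}
2a+1+f+g\leq m\qquad\text{whenever }w_p(\pi x^-)\geq1.
\end{equation}

\smallskip
{\it Rectangles of the first kind.} Suppose that $\square\subset[u,v]$ with $[u,v]$ of the first kind, and take $x^-=u$, $x^+=v$. Both $w(u)$ and $w(v)$ are at most $n-1$. So Lemma \ref{lem:layers}(c) and (\ref{eq:barrier}) give $\nu(u)\leq f-2$ and $\nu(u)\leq\nu(v)\leq g-2$. Therefore
$$j\leq\hb_p(u)\leq a(1+\nu(u))\leq a\cdot\min\{f-1,g-1\}.$$
If $a=0$ we are done. Otherwise $\pi u\neq p$, so (\ref{eq:size}) applies by Lemma \ref{lem:layers}(a), and $j\leq J$ by Lemma \ref{lem:J}(a).

\smallskip
{\it Rectangles of the second kind.} Suppose that $\square\subset[u,v]$, where $[u,v]$ is defined by $\lambda\in\cP^{st}$. Let $l_{\min}$ and $l_{\max}$ be the extreme points of the support of $\lambda$. We apply Lemma \ref{lem:layers} to $[l_{\min},l_{\max}]$, which contains $\square$.

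Let $l$ be in the support. It is stable, so Lemma \ref{lem:layers}(b) gives $l\geq p$. If $\pi l<y\leq p+\mm$, then $y\wedge l=\pi l$ and $y\vee l>l$. By (\ref{eq:ex}), $w(y)-w(\pi l)\geq w(y\vee l)-w(l)>0$. Together with Lemma \ref{lem:layers}(a) this shows:
\begin{equation}\label{eq:mono}
\text{$w_p$ is strictly increasing along the chain $\{p\}\cup\pi({\rm supp}\,\lambda)$.}
\end{equation}
In particular $\hb_p\leq D$ on this chain.

For $\tau\in(0,1)$ take $x^-=X_\lambda(\kappa\tau)$ and $x^+=X_\lambda(\kappa+(1-\kappa)\tau)$, so that $x^-\leq u\leq v\leq x^+$. The numbers $a,f,g$ of (\ref{eq:afg}) become step functions of $\tau$, with $a+g\leq D$. Writing $\bE$ for the integral over $\tau$, we have
$$\int\psi\,d\lambda=\bE\big[\kappa\psi(x^-)+(1-\kappa)\psi(x^+)\big]$$
for every function $\psi$. Set
$$a_0=\hb_p(\pi l_{\min}),\qquad\beta=\kappa f+(1-\kappa)g-2,\qquad\Theta=a+(1-\kappa)g+a_0\beta,$$
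and note that $0\leq a_0\leq a$. From (\ref{eq:barrier}) we get $\int w\circ\pi\,d\lambda\geq n-1-\bE\beta$. Since $\lambda\in\cP$, the two inequalities of Lemma \ref{lem:layers}(c) yield
\begin{equation}\label{eq:Theta}
0\leq\int\nu\,d\lambda\leq\bE\beta,\qquad j\leq\int\hb_p\,d\lambda\leq\bE\Theta.
\end{equation}
As $j$ is an integer, it remains to prove that $\bE\Theta<J+1$.

\smallskip
{\it The case $m\neq5,7$.} Where $\beta<0$ we have $\Theta\leq a+g\leq D\leq J+1$. By (\ref{eq:Theta}) the set where $\beta\geq0$ has positive measure, so it is enough to show that $\Theta<J+1$ there. On this set $g>0$, because $\kappa f<2$. Hence $f>g$ by (\ref{eq:mono}).

If $\pi x^-=p$, then $a=a_0=0$ and $\Theta\leq(1-\kappa)D<J+1$. Otherwise (\ref{eq:size}) applies, and
$$\Theta\leq a+(1-\kappa)g+a\beta=\kappa\cdot a(f-1)+(1-\kappa)\cdot\big(a(g-1)+g\big).$$
If $a(f-1)\leq J$, this is smaller than $J+1$ by Lemma \ref{lem:J}(b). If not, then $a(g-1)+g\leq J$ by Lemma \ref{lem:J}(a), and we conclude from $\kappa\, a(f-1)<1$.

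\smallskip
{\it The cases $m=5,7$.} Now $\kappa=3/5$, $m=2D+1$ and $J=D-2$. Put $a_1=\hb_p(\pi u)$, so that $a\leq a_1$. If $a_1=0$, then $\Theta\leq(1-\kappa)D<J+1$. Assume that $a_1\geq1$. Then $|\pi u-p|\geq2a_1+1$ by (\ref{eq:mono}). Hence each $l\geq u$ in the support has $|\pi l-\pi u|\leq2(D-a_1)$, and (\ref{eq:mono}) gives
\begin{equation}\label{eq:small}
\hb(\pi l)-\hb(\pi u)\leq\max\{D-a_1-1,\,0\}.
\end{equation}

Suppose that $a_1\geq D-1$, and put $\sigma=w_p(\pi v)$. Then $\sigma\leq m-2a_1\leq3$. By (\ref{eq:small}) we have $\hb(\pi v)=\hb(\pi u)$, so (\ref{eq:barrier}) for the pair $u,v$ reads $n+1\leq w(\pi v)$. Using (\ref{eq:mono}) and Lemma \ref{lem:layers}(c) we find
$$\tfrac25\,\sigma\leq\int w_p\circ\pi\,d\lambda\leq n-1-w(p)\leq\sigma-2.$$
This contradicts $\sigma\leq3$.

The remaining case is $m=7$, $a_1=1$, where $J=1$ and (\ref{eq:small}) gives $a+g\leq2$. If $a_0=0$, then $\Theta=\frac35a+\frac25(a+g)\leq\frac75$. If $a_0=1$, then $a=1$, $g\leq1$ and $f+g\leq4$, so $\Theta=\frac35f+\frac45g-1\leq\frac85$. In both cases $\Theta<2$.
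\end{proof}

\subsection{Proof of Theorem \ref{th:main}(a)}
By Proposition \ref{prop:dec} it is enough to show that $\{G_e\}$ has delay at most $J$. Let $z=\partial\gamma$ with $z\in\cC_*(G_e)$ and $\gamma\in\cC_*(S_n)$.

By (\ref{eq:cube}), if a face has the same weight as its cube, then $\hb$ takes the same value at their lowest vertices. Let $\gamma_1$ be the part of $\gamma$ formed by the cubes of $G_e$ of weight exactly $n$. Then $z-\partial\gamma_1=\partial(\gamma-\gamma_1)$ lies in $G_e$ and contains no cube of weight $n$. So we may assume that $z$ is a nonzero chain of $S_{n-1}\cap G_e$.

By Proposition \ref{prop:K}, $z=\partial Z$ for some $Z\in\cC_*(\cK)$. Using Proposition \ref{prop:split}(b), define
\begin{align*}
\gamma'&:=\sum_{\hb(p)\geq e-J}\iota_p\bar\pi_p\gamma\ +\sum_{\hb(p)<e-J}\iota_p\bar\pi_pZ\\
&\phantom{:}=Z\ +\sum_{\hb(p)\geq e-J}\iota_p\bar\pi_p(\gamma-Z).
\end{align*}
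Since $\gamma-Z$ is a cycle, $\partial\gamma'=z$. The first expression, with Propositions \ref{prop:split}(a) and \ref{prop:est}(b), shows that the sum over $\hb(p)<e-J$ is a chain of $S_n$. By Proposition \ref{prop:split} each $\iota_p\bar\pi_p\gamma$ is a chain of $S_n$ as well. Hence $\gamma'\in\cC_*(S_n)$. The second expression shows that $\hb\geq e-J$ on the support of $\gamma'$, by Proposition \ref{prop:est}(a) and because $\iota_p$ takes values in $\cC_*(B_p)$. Thus $\gamma'$ is a chain of $G_{e-J}$. \qed

\subsection{Proof of Theorem \ref{th:series}}
Let the coefficient of $T^dQ^nh^b$ in $\Gamma_j$ be the rank of $d^{2j+1}$ on the entry of weight $n$, level $d$ and homological degree $b+1$. The formula for $PE_k$ follows from Theorem \ref{th:main}(a).

Assume that $n\geq\hh(c)$. Move each $x\in G_e$ linearly to $x\wedge c$, and then linearly to $c$. By (\ref{eq:cond}) and (\ref{eq:cube}) the path stays in $G_e$. Thus every $G_e$ is empty or contractible, and $\{G_e\}$ has delay zero. By Proposition \ref{prop:dec}, $(E^2)_n=(E^\infty)_n=\Z$. This group has homological degree zero, and its level is the largest level $n+2\delta$ of a vertex of $S_n$. So it contributes $T^{n+2\delta}Q^n$. Only finitely many $n<\hh(c)$ have $S_n\neq\emptyset$, and each of them contributes finitely many terms. \qed

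\section{Plane curves. Sharpness of the bound}\label{s:plane}

\subsection{The curves}
We prove Theorem \ref{th:main}(b). If $r=2$ and $l\geq c$, then for $n=w(l)+1$ the local complex at $l$ consists of one vertex and two edges, so it has nonzero first homology. Since $S_n$ is contractible for large $n$, every germ with two branches has $k_{(C,o)}\geq2$. This settles $m\leq5$.

For $m\geq6$ take $a,f,g$ as in Lemma \ref{lem:J}(c), and put $m_1=2a+1$, $m_2=f+g$. Consider
$$C=C_1\cup C_2=\{(y^{m_1}-x^{N_1})(x^{m_2}-y^{N_2})=0\},$$
where $N_1\equiv2\pmod{m_1}$ and $N_2\equiv1\pmod{m_2}$ are sufficiently large. This germ has multiplicity $m$. Its branches have semigroups $\langle m_i,N_i\rangle$ and intersection number $m_1m_2$. In the interval $I_1=[aN_1,(a+1)N_1)$ the first semigroup consists of the residues $0,2,\ldots,2a$ modulo $m_1$. In $I_2=[(f-1)N_2,fN_2)$ the second one consists of the residues $0,1,\ldots,f-1$ modulo $m_2$.

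\subsection{The weights}
Let $\cO_i$, $\cF_i$, $\hh_i$ refer to the branch $C_i$. The difference $\hh_1(l_1)+\hh_2(l_2)-\hh(l)$ is the dimension of the cokernel of $\cO\to\cO_1/\cF_1(l_1)\oplus\cO_2/\cF_2(l_2)$. It is therefore nondecreasing in $l$, and it lies between $0$ and $\dim(\cO_1\oplus\cO_2)/\cO=m_1m_2$. So among any $m_1m_2+1$ squares placed consecutively along a diagonal there is one on which it is constant.

Hence, for large $N_1$ and $N_2$, we can choose $l^0$ with $l^0_1\equiv-1\pmod{m_1}$ and $l^0_2\equiv0\pmod{m_2}$ such that the square $\{l^0+(s,t):|s|,|t|\leq m^2\}$ lies in $I_1\times I_2$ and the difference is constant on it. Put $n=w(l^0)$. On this square
$$w(l^0+(s,t))=n+\omega_1(s)+\omega_2(t),$$
where $\omega_1(s+m_1)=\omega_1(s)+1$ and
\begin{align*}
\big(\omega_1(0),\ldots,\omega_1(m_1)\big)&=(0,1,2,1,2,\ldots,2,1),\\
\big(\omega_2(0),\ldots,\omega_2(m_2)\big)&=(0,1,\ldots,f-1,f,f-1,\ldots,f-g).
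\end{align*}
From now on we use $(s,t)$ as coordinates.

\subsection{A long differential}
Consider the points
$$l'=(1-m_1,\ 0),\qquad l''=(1-(f-g+1)m_1,\ m_2).$$
Inside the square $\omega_1(s)\leq1-i$ whenever $s\leq1-im_1$. Hence the horizontal segments joining $l'$ and $l''$ to the line $s=-fm_1$ lie in $S_n$. On that line $\omega_1=-f$, so its segment $0\leq t\leq m_2$ lies in $S_n$ too. Thus the $0$--cycle $[l']-[l'']$ bounds in $S_n$.

On the line $t=f$ we have $w>n$ for $-fm_1<s\leq m^2$. This remains true for all $s>m^2$. Indeed, (\ref{eq:ex}) gives $w(l+m_1E_1)+w(l-m_1E_1)\geq2w(l)$. So the increments of $w$ under translation by $m_1E_1$, which equal $1$ in the square, stay positive to the right of it.

Every edge path from $l'$ to $l''$ in $S_n$ therefore contains an edge from $(s,f-1)$ to $(s,f)$ with $s\leq-fm_1$. The lowest vertex of this edge has level at most $d_0:=|l^0|-fm_1+f-1$. On the other hand, the levels of $l'$ and $l''$ are
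$$d_0+2a(f-1)+1\qquad\text{and}\qquad d_0+2\big(a(g-1)+g\big)+1,$$
and both are at least $d_0+2J+1$. So $[l']-[l'']$ is a chain of $F_{d_0+2J+1}$ which bounds in $S_n$ but not in $F_{d_0+1}$. The delay of the level filtration thus exceeds $2J$, that is, $d^k\neq0$ for some $k\geq2J+1$. By Theorem \ref{th:main}(a), $d^{2J+1}\neq0$ and $k_{(C,o)}=2J+2$. \qed

\end{document}
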